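\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[all]{xy}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\Sym{\operatorname{Sym}}
\newcommand\ad{\operatorname{ad}}
\newcommand\ch{\operatorname{ch}}
\newcommand\rank{\operatorname{rank}}
\newcommand\SO{\mathrm{SO}}
\newcommand\SL{\mathrm{SL}}
\newcommand\SU{\mathrm{SU}}
\newcommand\Symp{\mathrm{Sp}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cG{\mathcal{G}}
\newcommand\cM{\mathcal{M}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cS{\mathcal{S}}
\newcommand\cX{\mathcal{X}}
\newcommand\bbP{\mathbb{P}}
\newcommand\bbQ{\mathbb{Q}}
\newcommand\bbZ{\mathbb{Z}}

\begin{document}

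\title[Theta divisors of orthogonal and symplectic bundles]
{On the theta divisor of a general\\ orthogonal or symplectic bundle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The theta divisor of a vector bundle $E$ of degree $0$ on a curve $C$ of genus $g$ is
\[ \Theta_E := \{ \xi \in \Pic^{g-1}(C) \mid H^0(E \otimes \xi) \neq 0 \} . \]
We show that on every curve of genus $g \geqslant 3$, a general symplectic bundle of rank $\geqslant 4$, or a general orthogonal bundle of rank $\geqslant 5$, is determined among all vector bundles by its theta divisor, up to the hyperelliptic involution if there is one. This gives the degree of the theta map on the moduli spaces of these bundles. For $g \geqslant 4$ we also treat the groups $G_2$, $E_6$ and $E_7$.
\end{abstract}

\maketitle

\section{Introduction}

Let $C$ be a smooth connected projective complex curve of genus $g \geqslant 3$, with canonical bundle $K$, and let $J := \Pic^{g-1}(C)$. To a vector bundle $E$ of rank $r$ and degree $0$ on $C$ one attaches the locus
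\[ \Theta_E := \{ \xi \in J \mid H^0(E \otimes \xi) \neq 0 \} . \]
Unless it is all of $J$, it is a divisor, given by the vanishing of a determinant, and is called the \emph{theta divisor} of $E$. Let $G$ be one of the groups $\Symp_r$ or $\SO_r$. We view a $G$-bundle as a vector bundle $E$ of rank $r$ with a non-degenerate skew-symmetric or symmetric form $q$, and an orientation in the symmetric case. We are concerned with the following problem, which was raised for $\SL_r$ by A.~Beauville~\cite[6.1]{B2}.

\begin{question} \label{q1}
Is a general $G$-bundle determined by its theta divisor?
\end{question}

The problem can be read off the diagram
\[
\xymatrix{
\cM \ar[d] \ar@{-->}[dr]^{\vartheta} & \\
\SU_C(r) \ar@{-->}[r] & |r\Theta| \, ,}
\]
in which
\begin{itemize}
\item $\cM$ is a connected component of the moduli space of semistable $G$-bundles. There is one component for $\Symp_r$, and there are two for $\SO_r$, distinguished by the second Stiefel--Whitney class.
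\item $\SU_C(r)$ is the moduli space of semistable vector bundles of rank $r$ with trivial determinant.
\item $\Theta \subset J$ is the divisor of effective classes.
\item $\vartheta$ is the \emph{theta map} $E \mapsto \Theta_E$.
\end{itemize}

\begin{question} \label{q2}
Is $\vartheta$ generically finite onto its image, and if so, what is its degree?
\end{question}

We answer both questions for every curve $C$. When $C$ is hyperelliptic, $\iota$ will denote the hyperelliptic involution.

\begin{theorem} \label{thm.main}
Assume $g \geqslant 3$. Let $G = \Symp_r$ with $r \geqslant 4$, or $G = \SO_r$ with $r \geqslant 5$.

\smallskip
(a) Let $E \in \cM$ be general, and let $E'$ be any vector bundle of degree $0$ such that $\Theta_{E'} = \Theta_E$. Then $E' \simeq E$, or else $C$ is hyperelliptic and $E' \simeq \iota^* E$.

\smallskip
(b) If $C$ is not hyperelliptic, then $\vartheta$ is birational onto its image, except for $G = \SO_r$ with $r$ even, where it has degree $2$. If $C$ is hyperelliptic, these degrees are doubled.
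\end{theorem}

We add some comments on the statement and on earlier work.

\smallskip
(1) For $\SL_2 = \Symp_2$ and $C$ non-hyperelliptic, the theta map is an embedding, by work of Brivio--Verra~\cite{BV1} and van Geemen--Izadi~\cite{vGI}. For $\SL_r$, Brivio and Verra~\cite{BV2} proved generic injectivity when $C$ is general and $g \gg r$. Hitching and Hoff~\cite{HH} proved it when $C$ is Petri general and $g \geqslant (2r+1)(2r+2)$. Results about the general point of $\SU_C(r)$ do not apply to orthogonal or symplectic bundles, which fill out a subvariety of about half the dimension. As far as we know, even the generic finiteness in Theorem~\ref{thm.main} is new.

\smallskip
(2) For $G = \SO_r$, Beauville~\cite{B3} showed that $\vartheta$ is the map defined by the complete linear system of the determinant line bundle on $\cM$. Part (b) thus gives the degree of that map. For $G = \Symp_r$, the map $\vartheta$ is defined by a subsystem. Hence the complete system is birational as well when $C$ is not hyperelliptic.

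\smallskip
(3) The factors of $2$ in part (b) have evident sources. The divisor $\Theta_E$ does not see the orientation, and $\Theta_{\iota^* E^*} = \Theta_E$ by Serre duality. The vertical map in our diagram was studied by Serman~\cite{S}.

\smallskip
(4) The assumption on the genus cannot be dropped. For $g = 2$ and $G = \Symp_r$ the space $\cM$ has dimension $r(r+1)/2$, while $\vartheta(\cM)$ lies in a linear system of dimension $r^2/2 + 1$; see~\cite[\S 4]{B2}. For $r \geqslant 4$ the fibers are therefore infinite. The case $g=2$, $r = 4$ is examined in~\cite{H}.

\smallskip
(5) For $g \geqslant 4$ we obtain an explicit condition under which a given vector bundle is determined by its theta divisor. In Section~\ref{sect.large} we verify it for the groups $\SO_3$, $\SO_4$, $G_2$, $E_6$ and $E_7$. We do not know what happens for these five groups when $g = 3$, or for $F_4$ and $E_8$ in any genus.

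\smallskip
The proof treats $\Theta_E$ as a determinantal hypersurface in $J$. As for hypersurfaces in projective space~\cite{B1}, a determinantal equation corresponds to a sheaf of rank $1$ on the hypersurface, so the task is to control a divisor class group. For this we use the positivity of Picard bundles, due to Fulton and Lazarsfeld~\cite{FL}. In genus $3$ we also adapt Lefschetz's monodromy proof of the Noether--Lefschetz theorem; see~\cite[Chapter 3]{V}.

\section{The plan of the proof of Theorem~\ref{thm.main}}

For $\xi \in J$ set $\xi' := K \otimes \xi^{-1}$. Let $E$ be a vector bundle of degree $0$. A \emph{critical pair} for $E$ consists of non-zero sections
\[ s \in H^0(E \otimes \xi), \qquad t \in H^0(E^* \otimes \xi'), \]
for some $\xi \in J$, whose contraction $\langle s, t \rangle \in H^0(K)$ is zero. We call $E$ \emph{transversal} if it has no critical pairs.

Let $X_E$ be the scheme of pairs $(\xi, [s])$, where $\xi \in J$ and $[s]$ is a line in $H^0(E \otimes \xi)$. It comes with a projection $\nu \colon X_E \to J$ and a tautological line bundle $\cO(1)$. We call $E$ \emph{good} if it is transversal and $\Pic(X_E)$ is generated by $\nu^* \Pic(J)$ and $\cO(1)$.

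\begin{proposition} \label{prop.torelli}
Let $E$ be good, and let $E'$ be a vector bundle of degree $0$ with $\Theta_{E'} = \Theta_E$. Then $E' \simeq E$, or else $C$ is hyperelliptic and $E' \simeq \iota^* E^*$.
\end{proposition}

Let $G$ be as in Theorem~\ref{thm.main}, and let $\cB$ be the component of the stack of $G$-bundles corresponding to $\cM$. It is smooth and irreducible, of dimension
\[ d := (g-1) \dim(G). \]
Arguments with dimensions and generic smoothness on $\cB$ are understood to be carried out on smooth charts of finite type.

\begin{proposition} \label{prop.transversal}
A general $E \in \cB$ is transversal.
\end{proposition}

\begin{proposition} \label{prop.good}
(a) If $g \geqslant 4$, every transversal bundle is good.

(b) If $g = 3$, the good bundles are Zariski dense in $\cB$.
\end{proposition}

In Section~\ref{sect.sections} we exhibit $X_E$ as an intersection of ample divisors in a projective bundle over $J$, which yields Proposition~\ref{prop.good}(a). Propositions~\ref{prop.torelli} and~\ref{prop.transversal} are proved in Sections~\ref{sect.torelli} and~\ref{sect.transversal}. For $g = 3$ the variety $X_E$ is a surface, and the Lefschetz hyperplane theorem no longer computes its Picard group. We determine how this surface degenerates in Section~\ref{sect.nodes}, and prove Proposition~\ref{prop.good}(b) in Section~\ref{sect.hecke}. Theorem~\ref{thm.main} is deduced in Section~\ref{sect.final}.

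\section{The variety of sections} \label{sect.sections}

Fix a Poincar\'e bundle $\cP$ on $C \times J$, trivial on $\{x_0\} \times J$ for some $x_0 \in C$. Its restrictions $\cP_x$ to $\{x\} \times J$ are algebraically trivial. Let $p \colon C \times J \to J$ be the projection and $\theta$ the cohomology class of $\Theta$.

Let $E$ be a vector bundle of rank $r$ and degree $a \geqslant 0$. Write $E$ as an iterated extension of line bundles. Choose a reduced effective divisor $N$ such that each of these has degree $\geqslant g$ after twisting by $N$. Consider the evaluation map
\begin{equation} \label{e.A}
A \colon \cA := p_*(E(N) \otimes \cP) \longrightarrow
\cG := \bigoplus_{x \in N} E(N)_x \otimes \cP_x .
\end{equation}
Its kernel and cokernel at $\xi$ are $H^0(E \otimes \xi)$ and $H^1(E \otimes \xi)$, and $\rank(\cA) - \rank(\cG) = a$. For $a = 0$ the divisor $\Theta_E$ is defined by $\det(A) = 0$. The bundle $\cA$ is an iterated extension of $r$ Picard bundles. Hence $\cA^*$ is ample and
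\begin{equation} \label{e.ch}
\ch(\cA) = \rank(\cA) - r\theta ;
\end{equation}
see~\cite{FL} or~\cite[Chapter VII]{ACGH}.

Let $P$ be the bundle of lines in $\cA$. Then $X_E \subset P$ is the zero scheme of the section of $\cO(1) \otimes \cG$ given by $A$. It is thus cut out by $\rank(\cG)$ sections of ample line bundles. In particular it is non-empty, and each of its components has dimension $\geqslant g - 1 + a$.

We will use the Lefschetz theorem in the following form~\cite[Part II, \S 1.2]{GM}. If $Y$ is a projective local complete intersection of pure dimension $n$, and $Z \subset Y$ is an ample effective Cartier divisor, then $H_i(Y, Z; \bbZ) = 0$ for $i \leqslant n-1$.

\begin{lemma} \label{lem.lefschetz}
Let $Y$ be a projective local complete intersection of pure dimension $n$. Let $Z \subset Y$ be cut out by $c$ sections of ample line bundles, and assume $\dim(Z) = n - c$. Then $Z$ is a local complete intersection, and $H_i(Y, Z; \bbZ) = 0$ for $i \leqslant n - c$.
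\end{lemma}

\begin{proof}
Let $Y_j$ be cut out by the first $j$ sections. If $Y_j$ had a component of dimension $> n - j$, ampleness would give $\dim(Z) > n - c$. So $Y_j$ is a local complete intersection of pure dimension $n - j$, and the Lefschetz theorem applies to each pair $(Y_j, Y_{j+1})$.
\end{proof}

Now let $a = 0$. The differential at $(\xi, [s])$ of the section defining $X_E$ has the same cokernel as the map $H^1(\cO_C) \to H^1(E \otimes \xi)$ given by multiplication by $s$. By Serre duality, this cokernel is dual to
\begin{equation} \label{e.coker}
\{ t \in H^0(E^* \otimes \xi') \mid \langle s, t \rangle = 0 \} .
\end{equation}
Consequently, \emph{$E$ is transversal if and only if $X_E$ is smooth of dimension $g-1$}.

\begin{lemma} \label{lem.normal}
Let $E$ be transversal, and set $W_k := \{ \xi \in J \mid h^0(E \otimes \xi) = k \}$.

\smallskip
(a) $\dim(W_k) \leqslant g - 2k + 1$ for $k \geqslant 1$.

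\smallskip
(b) $D := \Theta_E$ is an irreducible normal divisor. It is smooth along $W_1$, and $\nu \colon X_E \to D$ is an isomorphism over $W_1$.

\smallskip
(c) The canonical bundle of $X_E$ is $\nu^* \cO_J(D)$.
\end{lemma}

\begin{proof}
(a) The tangent space to $W_k$ at $\xi$ is annihilated by the image of
\[ H^0(E \otimes \xi) \otimes H^0(E^* \otimes \xi') \to H^0(K). \]
The projectivized kernel of this map misses the Segre variety $\bbP^{k-1} \times \bbP^{k-1}$. Hence the map has rank $\geqslant 2k-1$.

(b) Near a point of $W_1$, the matrix $A$ is equivalent to $\operatorname{diag}(f, 1, \dots, 1)$, and both $X_E$ and $D$ are given by $f = 0$. By (a), the hypersurface $D$ is then regular in codimension $1$, and so normal. It is connected because it is ample.

(c) follows from the adjunction formula, since $\cA$ and $\cG$ have the same rank.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.good}(a)]
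Here $X_E$ is smooth of dimension $\geqslant 3$. By Lemma~\ref{lem.lefschetz}, the map $H^i(P, \bbZ) \to H^i(X_E, \bbZ)$ is an isomorphism of Hodge structures for $i \leqslant 2$. Therefore $\Pic(P) \to \Pic(X_E)$ is an isomorphism.
\end{proof}

\section{Recovering $E$ from $\Theta_E$} \label{sect.torelli}

In this section we prove Proposition~\ref{prop.torelli}. Set $D := \Theta_E = \Theta_{E'}$, and let $\eta := r\theta$ be its class. Consider the sheaves
\[ F := R^1 p_* (E \otimes \cP), \quad
F_- := R^1 p_*(E^* \otimes K \otimes \cP^{-1}), \quad
F' := R^1 p_* (E' \otimes \cP). \]
The sheaf $F$ is the cokernel of~\eqref{e.A}. By relative duality $F_-$ is the cokernel of its transpose, and $F'$ is the cokernel of the analogous map for $E'$. Each is thus the cokernel of a square matrix whose determinant is a reduced equation of $D$. So each is a maximal Cohen--Macaulay $\cO_D$-module of rank $1$. In particular it is reflexive, and is determined by its restriction to $W_1$, which is a line bundle. By~\eqref{e.ch},
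\begin{equation} \label{e.chF}
\ch(F) = \ch(F_-) = \ch(F') = \eta \quad \text{in } H^*(J, \bbQ).
\end{equation}
Since $g \geqslant 3$, we have $\eta^3 \neq 0$, and multiplication by $\eta$ is injective on $H^2(J, \bbQ)$.

\begin{lemma} \label{lem.twist}
$F' \simeq F \otimes \alpha$ or $F' \simeq F_- \otimes \alpha$ for some $\alpha \in \Pic^0(J)$.
\end{lemma}

\begin{proof}
On $W_1$ the kernel of $A$ is $\cO(-1)$. Taking determinants, we see that $F \simeq \cO(-1) \otimes \cO(D)$ and $F_- \simeq \cO(1)$ there. Since $E$ is good,
\[ F' \simeq F^{\otimes m} \otimes M \quad \text{on } W_1 \]
for some $m \in \bbZ$ and $M \in \Pic(J)$. It suffices to show that we may take $m = \pm 1$. Indeed, $F'$ is then a twist of $F$ or $F_-$ by a line bundle on $J$, whose first Chern class vanishes by~\eqref{e.chF}. By Lemma~\ref{lem.normal}(a) there are two cases.

\smallskip
{\bf Case 1:} $\dim(W_2) \leqslant g - 4$. Let $J^0$ be the complement of $\bigcup_{k \geqslant 2} W_k$. The map $H^i(J, \bbQ) \to H^i(J^0, \bbQ)$ is injective for $i \leqslant 6$. Let $j \colon W_1 \to J^0$ be the inclusion, and set $u := c_1(F|_{W_1}) - j^*\eta/2$. By Grothendieck--Riemann--Roch, on $J^0$ we have
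\begin{equation} \label{e.grr}
\ch(F) = j_* (e^u) \cdot (1 + \eta^2/24 + \cdots).
\end{equation}
Now~\eqref{e.chF} gives $j_* u = 0$ and $j_*(u^2) = -\eta^3/12$. The same equations hold for the class $u'$ attached to $F'$, and $u' = mu + j^*\lambda$ for some $\lambda \in H^2(J, \bbQ)$. The first equation gives $\lambda \eta = 0$, so $\lambda = 0$. The second then gives $m^2 = 1$.

\smallskip
{\bf Case 2:} $W_2$ has a component of dimension $g-3$. Its preimage gives a prime divisor $R \subset X_E$, generically a $\bbP^1$-bundle over that component. Let $\ell$ be a general fiber. Adjunction and Lemma~\ref{lem.normal}(c) give $R \cdot \ell = -2$, while $\cO(1)$ has degree $1$ on $\ell$. As $E$ is good, $\cO(R) \otimes \cO(2)$ is p'ulled back from $J$. Hence $F^{\otimes 2}|_{W_1}$ comes from $J$, and we may take $m \in \{0, 1\}$. If $m = 0$, then $F' \simeq M|_D$, and
\[ \ch(F') = \eta \, e^{\lambda} (1 + \eta^2/24 + \cdots), \qquad \lambda := c_1(M) - \eta/2 . \]
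Comparing with~\eqref{e.chF}, we obtain $\lambda = 0$ and then $\eta^3 = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.torelli}]
Choose an origin $\xi_0 \in J$, and embed $C$ in $\Pic^0(J)$ by $i(x) := \cP_x$. Under the Fourier--Mukai equivalence~\cite{M}, the sheaves $F'$, $F \otimes \alpha$ and $F_- \otimes \alpha$ correspond, up to a common shift, to
\[ i_*(E' \otimes \xi_0), \quad (\alpha + i)_*(E \otimes \xi_0) \quad \text{and} \quad (\alpha - i)_*(E^* \otimes \xi_0') . \]
By Lemma~\ref{lem.twist}, the first is isomorphic to one of the other two. Comparing supports, we find that $\alpha \pm i = i \circ \tau$ for an automorphism $\tau$ of $C$, which acts on $H^0(K)$ as $\pm 1$. For the plus sign, $\tau$ is the identity and $E' \simeq E$. For the minus sign, $C$ is hyperelliptic and $\tau = \iota$. Since $\iota^* \xi_0' \simeq \xi_0$, we get $E' \simeq \iota^* E^*$.
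\end{proof}

\section{Transversality} \label{sect.transversal}

We begin in greater generality, with a view to Section~\ref{sect.large}. Let $G$ be a connected semisimple group acting on a vector space $V$. Let $\cB$ be a component of the stack of $G$-bundles, and $d$ its dimension. We write $E$ and $\ad E$ for the vector bundles with fibers $V$ and $\mathfrak g$ associated to a $G$-bundle.

Let $\cX \to \cB$ be the family of the schemes $X_E$. For a critical pair $(s, t)$, define
\[ \mu(s, t) \in H^0((\ad E)^* \otimes K) = H^1(\ad E)^*, \qquad
\mu(s, t)(x) := \langle xs, t \rangle . \]
We call the pair \emph{degenerate} if $\mu(s, t) = 0$. When the $G$-bundle varies along with $\xi$, the space~\eqref{e.coker} is replaced by its subspace where $\mu(s, t) = 0$. Therefore $\cX$ is smooth of dimension $d + g - 1$ over the open substack of bundles without degenerate pairs. If this substack is non-empty, generic smoothness shows that a general $E$ is transversal.

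\begin{lemma} \label{lem.lines}
Let $Z \subset \bbP(V)$ be a closed $G$-orbit of dimension $n > 0$, with canonical bundle $\cO_Z(-c)$. Let $M$ be a line bundle of degree $m$ on $C$. The bundles in $\cB$, equipped with a line subbundle of $E$ that is isomorphic to $M$ and lies fiberwise in $Z$, form a smooth stack of dimension
\[ d - cm - n(g-1) - g , \]
unless there are none.
\end{lemma}

\begin{proof}
Such a subbundle is a reduction of structure group to a parabolic subgroup. Let $\mathfrak p \subset \ad E$ be the corresponding bundle of Lie algebras. The quotient $\ad E/\mathfrak p$ has rank $n$ and degree $-cm$. So the stack of bundles with a reduction of degree $m$ is smooth of dimension $-\chi(\mathfrak p) = d - cm - n(g-1)$. Its map to $\Pic^m(C)$ is smooth, because $H^1(\mathfrak p) \to H^1(\cO_C)$ is surjective.
\end{proof}

Proposition~\ref{prop.transversal} now follows from the next lemma.

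\begin{lemma} \label{lem.degenerate}
(a) For $G = \Symp_r$ there are no degenerate pairs.

(b) For $G = \SO_r$, the locus of bundles with a degenerate pair has codimension $\geqslant g$ in $\cB$ if $r \geqslant 4$, and positive codimension if $r = 3$.
\end{lemma}

\begin{proof}
We identify $E^*$ with $E$ by means of $q$.

(a) Here $\mu(s, t)$ is the product $st \in H^0(\Sym^2 E \otimes K)$, which is non-zero.

(b) Here $\mu(s, t) = s \wedge t$. So the sections of a degenerate pair generically span the same isotropic line subbundle $M \subset E$. Set $e := \deg(M) + g - 1$. Then $M \otimes \xi$ and $M \otimes \xi'$ are effective of degree $e \geqslant 0$. Hence $M^2 \otimes K$ is effective of degree $2e$, and $M$ depends on at most $\min(2e, g)$ parameters. By Lemma~\ref{lem.lines}, with $n = c = r - 2$, our locus has codimension at least the minimum over $e \geqslant 0$ of
\[ (r-2)e + g - \min(2e, g) . \qedhere \]
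\end{proof}

\section{Degenerations of $X_E$ in genus $3$} \label{sect.nodes}

In this section and the next, $g = 3$ and $G$ is as in Theorem~\ref{thm.main}.

\begin{proposition} \label{prop.nodes}
There is an open substack $\cB^1 \subset \cB$, with complement of codimension $\geqslant 2$, such that $\cX \times_{\cB} \cB^1$ is smooth and the following holds. For $E \in \cB^1$, the scheme $X_E$ is a surface with at most two singular points. These are nodes, and they lie over distinct points of $J$.
\end{proposition}

Let $\cS \to \cB$ be the stack of quadruples $(E, \xi, [s], [t])$, where $(s, t)$ is a critical pair. In terms of the matrix~\eqref{e.A} and local coordinates $\xi_i$ on $J$, its fiber $\cS_E$ is defined by
\[ As = 0, \qquad t^T A = 0, \qquad t^T (\partial A/\partial \xi_i) \, s = 0 . \]
By~\eqref{e.coker}, $X_E$ is a smooth surface outside the image of $\cS_E$.

Moreover, \emph{a reduced isolated point of $\cS_E$ lies over a node of $X_E$}. Indeed, the space~\eqref{e.coker} is then one-dimensional. So all but one of the equations of $X_E$ cut out a smooth threefold, in which $X_E$ is a hypersurface $f = 0$. Locally $\cS_E$ is isomorphic to the scheme $f = df = 0$, which is a reduced point only at a node.

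To estimate the dimension of $\cS$ we use an infinitesimal form of Witt's theorem. For a vector bundle $U$, set $S(U) := \Sym^2 U^*$ in the orthogonal case and $S(U) := \bigwedge^2 U^*$ in the symplectic case.

\begin{lemma} \label{lem.witt}
Let $T$ be a variety parametrizing pairs $(U, b)$, where $U$ is a vector bundle of rank $2$ and $b \in H^0(S(U))$. The stack of triples consisting of a point $(U, b) \in T$, a bundle $E \in \cB$, and an isometric embedding of $U$ as a subbundle of $E$, is smooth over $T$. Its relative dimension is
\[ d + \chi(U^* \otimes E) - \chi(S(U)) . \]
\end{lemma}

\begin{proof}
Deformations relative to $T$ are governed by the complex
\[ \ad E \longrightarrow U^* \otimes E \longrightarrow S(U) . \]
The second map is surjective, since $E \to U^*$ is. In the orthogonal case, a vector in its kernel is a bilinear form on $U_x \times E_x$ which is skew-symmetric on $U_x \times U_x$. It extends to a skew-symmetric form on $E_x$, that is, it comes from $\ad E$. The same argument works in the symplectic case, with symmetric forms. So the complex is quasi-isomorphic to the kernel $\mathfrak h$ of the first map. The obstructions lie in $H^2(C, \mathfrak h) = 0$, and the relative dimension is $-\chi(\mathfrak h)$.
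\end{proof}

Let $\cS^0 \subset \cS$ be the open substack where $\xi \not\simeq \xi'$ and $s, t$ are independent at every point of $C$. In the symplectic case, let $\cS^1 \subset \cS$ be the reduced locus where $\xi = \xi'$, and $s = t$ vanishes nowhere. In the orthogonal case, let $\cS^1 := \emptyset$.

\begin{lemma} \label{lem.strata}
$\cS^0$ and $\cS^1$ are smooth of dimension $d-1$ at each of their points. The rest of $\cS$ has dimension $\leqslant d - 2$.
\end{lemma}

\begin{proof}
First suppose $s$ and $t$ generically span the same line subbundle $M$. In the orthogonal case the pair is degenerate. The count in the proof of Lemma~\ref{lem.degenerate}(b), with $2e$ parameters for the zeros of $s$ and $t$, gives dimension $\leqslant d - g$.

In the symplectic case, set $e := \deg(M) + g - 1$ as before. The zeros of $s$ and $t$ determine $M$ and $\xi$ up to finitely many choices. Lemma~\ref{lem.lines}, with $n = r-1$ and $c = r$, gives dimension $d - 1 - (r-2)e$. For $e = 0$ this is the smooth stack $\cS^1$, and for $e > 0$ the dimension is $\leqslant d - 2$.

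Now suppose $s$ and $t$ are generically independent. They embed the sheaf $U_0 := \xi^{-1} \oplus \xi'^{-1}$ in $E$. Let $U$ be its saturation, $z$ the length of $U/U_0$, and $b := q|_U$. For given $\xi$, the bundles $U \supset U_0$ of colength $z$ form an irreducible variety of dimension $2z$. By Riemann--Roch,
\[ \chi(U^* \otimes E) = -rz, \quad
\chi(\textstyle\bigwedge^2 U^*) = g - 1 - z, \quad
\chi(\Sym^2 U^*) = 3(g - 1 - z). \]
We apply Lemma~\ref{lem.witt} to the variety $T$ of triples $(\xi, U, b)$ with $b(s, t) = 0$, and subtract $2$ for the scaling of $s$ and $t$.

In the symplectic case $b = 0$ and $\dim(T) = g + 2z$. We obtain dimension $d - 1 - (r-3)z$, and the condition $\xi \simeq \xi'$ lowers this by $g$.

In the orthogonal case $b$ is determined by $b(s, s) \in H^0(\xi^2)$ and $b(t, t) \in H^0(\xi'^2)$. If $\xi \simeq \xi'$, then $\dim(T) \leqslant 2z + 2g$, and we obtain dimension at most
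\[ d - (g-1) - (r-5)z \leqslant d - 2 . \]
If $\xi \not\simeq \xi'$, the data $(\xi, U, b(s,s), b(t,t))$ range over an irreducible variety of dimension $g + 2z + 2(g-1)$, which gives the bound $d - 1 - (r-5)z$. When $z > 0$, the variety $T$ is a proper closed subset of this one, because $b(s,s) \, b(t,t)$ must vanish on the support of $U/U_0$. So the bound improves to $d - 2$.

In both cases, what remains is the locus where $z = 0$ and $\xi \not\simeq \xi'$. There $T$ is smooth, and so $\cS^0$ is smooth of dimension $d - 1$.
\end{proof}

\begin{lemma} \label{lem.theta-char}
Outside a subset of codimension $\geqslant 2$ in $\cB$, every point of $\cS^1$ is a reduced isolated point of its fiber $\cS_E$.
\end{lemma}

\begin{proof}
Let $(E, \xi, [s], [s]) \in \cS^1$. Let $M \subset E$ be the line subbundle spanned by $s$, and set $E_0 := M^\perp/M$. The map from $\cS^1$ to the irreducible stack of $\Symp_{r-2}$-bundles, given by $E_0$, is smooth. A general such bundle has $H^0(E_0 \otimes \xi) = 0$, as one sees from a direct sum of bundles $L \oplus L^{-1}$. Since $\dim(\cS^1) = d-1$, we may assume this vanishing. We may also assume $h^0(E \otimes \xi) = 1$, since otherwise the fiber of $\cS^1$ over $E$ is infinite.

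A tangent vector to $\cS_E$ is given by a cocycle $(v_{ij})$ of $\cO_C$ and local sections $s_i$, $t_i$ of $E \otimes \xi$, such that
\[ s_i - s_j = v_{ij} s, \qquad t_i - t_j = - v_{ij} s, \qquad q(s_i, s) + q(s, t_i) = 0 . \]
The last equation says that $s_i - t_i$ lies in $M^\perp \otimes \xi$. By the first two, these differences define a global section of $E_0 \otimes \xi$, which must vanish. Hence $s_i - t_i = f_i s$ for regular functions $f_i$, and $2 v_{ij} = f_i - f_j$. We may therefore take $v_{ij} = 0$. Then $(s_i)$ and $(t_i)$ are global sections, and so multiples of $s$. The tangent vector is thus zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.nodes}]
Let $\Sigma \subset \cB$ be the image of $\cS$. By Lemmas~\ref{lem.degenerate}, \ref{lem.strata} and~\ref{lem.theta-char} and generic smoothness, we can remove a closed subset of codimension $\geqslant 2$ from $\cB$ so that over the complement $\cB^1$ the following hold:
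\begin{itemize}
\item $\cX$ is smooth, and $\Sigma$ is a smooth divisor or empty;
\item $\cS = \cS^0 \cup \cS^1$, and both parts are unramified over $\cB^1$;
\item every fiber $\cS_E$ is finite and reduced.
\end{itemize}
The singular points of $X_E$ are then nodes. It remains to count them.

Let $(s, t)$ be a critical pair for $E \in \cB^1$. Every $x \in T_E \Sigma \subset H^1(\ad E)$ lifts to a tangent vector to $\cS^0$ or $\cS^1$ at this pair. So $xs + vs = 0$ in $H^1(E \otimes \xi)$ for some $v \in H^1(\cO_C)$. Pairing with $t$, we see that $\mu(s, t)$ annihilates $x$. Thus the non-zero element $\mu(s, t)$ spans the conormal line to $\Sigma$ at $E$. Up to a scalar, it is the same for all critical pairs.

In the symplectic case, $\mu(s, t) = st$ determines the two line subbundles spanned by $s$ and $t$, up to order, by unique factorization. In the orthogonal case, $s \wedge t$ determines the subbundle $\xi^{-1} \oplus \xi'^{-1}$ of $E$. Since $\xi \not\simeq \xi'$, its only line subbundles of degree $1-g$ are the two summands. So either $\cS_E$ is a single point of $\cS^1$, or it consists of two points of $\cS^0$, lying over $\xi$ and $\xi' \neq \xi$.
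\end{proof}

\section{Monodromy along a Hecke curve} \label{sect.hecke}

We will restrict the family $\cX$ to a rational curve in $\cB$. The curves we use are the Hecke curves of Narasimhan and Ramanan~\cite{NR}; for their orthogonal and symplectic versions, see~\cite{CCL}.

Fix $y \in C$. Set $a := 1$ if $G = \Symp_r$, and $a := 2$ if $G = \SO_r$. Let $E \in \cB$, and let $\Lambda \subset E_y$ be an isotropic subspace of dimension $a$. Let $E^- \subset E$ be the sheaf of sections whose value at $y$ lies in $\Lambda^\perp$, and let $E^+ \supset E$ be its dual with respect to $q$. The residue of $q$ at $y$ is a non-degenerate form on the $2a$-dimensional space $E^+/E^-$. Its Lagrangian subspaces correspond to the $G$-bundles between $E^-$ and $E^+$. The connected family of Lagrangian subspaces containing $E/E^-$ is a projective line. We obtain a family $(E_w)_{w \in \bbP^1}$ of $G$-bundles, the kernel of a surjection
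\begin{equation} \label{e.hecke}
E^+ \boxtimes \cO_{\bbP^1} \longrightarrow \cO_y \boxtimes \cO_{\bbP^1}(1)^{\oplus a} .
\end{equation}
Let $f \colon Y \to \bbP^1$ be the family of the schemes $Y_w := X_{E_w}$.

\begin{lemma} \label{lem.hecke}
Suppose $(E, \Lambda)$ is general.

\smallskip
(a) Every $E_w$ lies in $\cB^1$, and $Y$ is a smooth projective threefold.

\smallskip
(b) $H^2(Y, \bbQ)$ is spanned by $H^2(J, \bbQ)$, the class of $\cO(1)$, and the class of a fiber of $f$.

\smallskip
(c) The relative canonical bundle of $f$ is the pull-back of $L \boxtimes \cO_{\bbP^1}(a)$, where $L$ is a very ample line bundle on $J$.
\end{lemma}

\begin{proof}
(a) Let $\mathcal Q$ be the stack of triples $(E, \Lambda, E_w)$. It is a $\bbP^1$-bundle over the stack of pairs $(E, \Lambda)$, and the map $\mathcal Q \to \cB$ given by $E$ is smooth. Let $\Lambda_w$ be the image of $E^+(-y)$ in the fiber of $E_w$ at $y$. The pair $(E_w, \Lambda_w)$ gives rise to the same sheaves $E^\pm$. Hence $(E, \Lambda, E_w) \mapsto (E_w, \Lambda_w, E)$ is an involution of $\mathcal Q$, and the map $\mathcal Q \to \cB$ given by $E_w$ is also smooth.

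Under this second map, the preimage of $\cB \setminus \cB^1$ has codimension $\geqslant 2$. So it misses a general fiber of the $\bbP^1$-bundle. The pull-back of $\cX$ is smooth away from this preimage, and so $Y$ is smooth by generic smoothness.

(b) Apply the construction of Section~\ref{sect.sections} to $E^+$, which has degree $a$. By~\eqref{e.hecke}, $Y$ is cut out in $X_{E^+} \times \bbP^1$ by $a$ sections of the ample line bundle $(\cO(1) \otimes \cP_y) \boxtimes \cO_{\bbP^1}(1)$. As $\dim(Y) = 3$, ampleness forces $X_{E^+}$ to have the expected dimension $2 + a$. Now apply Lemma~\ref{lem.lefschetz} to $X_{E^+} \subset P$ and to $Y \subset X_{E^+} \times \bbP^1$.

(c) The same description and the adjunction formula give the assertion, with $L$ of class $r\theta$. This is very ample because $r \geqslant 3$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.good}(b)]
Take $f \colon Y \to \bbP^1$ as in Lemma~\ref{lem.hecke}, and let $w_0 \in \bbP^1$ be very general. Let $H$ be the space of rational classes of type $(1,1)$ on $Y_{w_0}$. By the choice of $w_0$, these classes remain of type $(1,1)$ under parallel transport to any smooth fiber. We claim that the monodromy acts trivially on $H$.

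It suffices to check this for a loop around a critical value, which we may take to be $w = 0$. Let $x_1, \dots, x_k$ be the nodes of $Y_0$, where $k \leqslant 2$, and let $\delta_1, \dots, \delta_k$ be the vanishing cycles. By the Picard--Lefschetz formula, the loop changes a class $\lambda$ transported from $H$ by $\sum_i (\lambda \cdot \delta_i) \, \delta_i$. This difference has type $(1,1)$. Hence
\begin{equation} \label{e.periods}
\sum_i (\lambda \cdot \delta_i) \int_{\delta_i} \omega_w = 0
\end{equation}
for all small $w \neq 0$ and every relative holomorphic $2$-form $\omega$ defined near $Y_0$.

Since $Y$ is smooth, there are coordinates near $x_i$ in which $f = z_1^2 + z_2^2 + z_3^2$. Write $\omega = \varphi \, dz_1 dz_2 dz_3/df$. Integrating over the real sphere of radius $\sqrt w$, for $w > 0$, we obtain
\[ \int_{\delta_i} \omega_w = \pm 2\pi \varphi(x_i) \sqrt{w} + O(w) . \]
The nodes have distinct images in $J$. So by Lemma~\ref{lem.hecke}(c) we can choose $\omega$ to be non-zero at $x_i$ and zero at the other node, if there is one. Then~\eqref{e.periods} gives $\lambda \cdot \delta_i = 0$. This proves the claim.

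By the global invariant cycle theorem~\cite[Chapter 4]{V}, a monodromy invariant class is the restriction of a class on $Y$. By Lemma~\ref{lem.hecke}(b), we conclude that for $E = E_{w_0}$ every rational $(1,1)$-class on $X_E$ comes from $H^2(P, \bbQ)$. The transversal bundles form an irreducible open substack of $\cB$, so the same is true for very general $E \in \cB$.

Finally, Lemma~\ref{lem.lefschetz} shows that $H^1(P, \bbZ) \simeq H^1(X_E, \bbZ)$, and that $H^2(P, \bbZ) \to H^2(X_E, \bbZ)$ is injective with torsion-free cokernel. It follows that $\Pic(P) \simeq \Pic(X_E)$ for very general $E$. Such an $E$ is good.
\end{proof}

\section{End of the proof of Theorem~\ref{thm.main}} \label{sect.final}

We return to arbitrary $g \geqslant 3$. Recall from~\cite[(2.2)]{B2} that a bundle with a theta divisor is semistable, and that it is stable if this divisor is reduced and irreducible.

\begin{proof}[Proof of Theorem~\ref{thm.main}(a)]
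Semistable bundles of given rank and degree form a bounded family. So the set of $E \in \cB$ for which the assertion holds is constructible. Since $E \simeq E^*$, Proposition~\ref{prop.torelli} shows that this set contains all good bundles. These are dense, by Propositions~\ref{prop.transversal} and~\ref{prop.good}. Hence the set contains a dense open substack.
\end{proof}

By Lemma~\ref{lem.normal}(b), a general $E \in \cM$ is stable as a vector bundle. In particular, its form $q$ is unique up to a scalar.

\begin{lemma} \label{lem.iota}
If $C$ is hyperelliptic, then $\iota^* E \not\simeq E$ for general $E \in \cM$.
\end{lemma}

\begin{proof}
Assume the contrary. An isomorphism $\iota^* E \simeq E$ is unique up to a scalar and preserves $q$ up to a scalar. It therefore lifts $\iota$ to an involution $\sigma$ of the Lie algebra bundle $\ad E$. Since $\iota^*$ fixes the image of $\cM$ in $\SU_C(r)$ pointwise, $\sigma$ acts trivially on $H^1(\ad E)$. Moreover $H^0(\ad E) = 0$. The holomorphic Lefschetz formula now reads
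\[ -(g-1) \dim(G) = \frac{1}{2} \sum_{x} \operatorname{Tr}(\sigma_x), \]
where $x$ ranges over the $2g+2$ fixed points of $\iota$. An automorphism of $\mathfrak g$ of order at most $2$ has trace $\geqslant -\rank(G) \geqslant -\dim(G)/3$. Thus $3(g-1) \leqslant g+1$, which is false for $g \geqslant 3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}(b)]
By part (a) and Lemma~\ref{lem.iota}, the points of a general fiber of $\vartheta$ have exactly two underlying vector bundles if $C$ is hyperelliptic, and exactly one otherwise. Each carries a unique form up to isometry, and its only isometries are $\pm 1$. This settles the symplectic case.

In the orthogonal case there are two orientations, and they give points of the same component $\cM$. The isometry $-1$ interchanges them if $r$ is odd, and preserves each of them if $r$ is even.
\end{proof}

\section{The case where $g \geqslant 4$} \label{sect.large}

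Here Proposition~\ref{prop.good}(a) applies to every transversal bundle, and we can go beyond Theorem~\ref{thm.main}.

\begin{theorem} \label{thm.large}
Assume $g \geqslant 4$, and let $E$ be one of the following.

\smallskip
(a) Any transversal vector bundle.

\smallskip
(b) The vector bundle of rank $3$, $4$, $7$, $27$ or $56$ associated to a general principal bundle under $\SO_3$, $\SO_4$, $G_2$, $E_6$ or $E_7$, respectively. Here $E_6$ and $E_7$ are simply connected.

\smallskip \noindent
Then the only bundles of degree $0$ with theta divisor $\Theta_E$ are $E$ and, if $C$ is hyperelliptic, $\iota^* E^*$.
\end{theorem}

\begin{proof}
Part (a) follows from Propositions~\ref{prop.torelli} and~\ref{prop.good}(a). For part (b), we saw in Section~\ref{sect.transversal} that it suffices to show that a general bundle has no degenerate pair $(s, t)$. For $\SO_3$ and $\SO_4$ this is Lemma~\ref{lem.degenerate}(b).

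In general, degeneracy means that at each point of $C$, the covector $t$ is conormal to the orbit of $s$ under $G \times \mathbb{C}^*$. We use the classical description of these orbits; for $E_6$ and $E_7$, see~\cite{LM}.

\smallskip
{\bf Type $G_2$.} Here $\mathfrak g \cdot v = v^\perp$ for every non-zero $v \in V$. So $s$ and $t$ generically span the same isotropic line. The group acts transitively on the quadric of isotropic lines, and the count in the proof of Lemma~\ref{lem.degenerate}(b) applies unchanged, with $r = 7$.

\smallskip
{\bf Type $E_6$.} There are three orbits in $\bbP(V)$: the open orbit, the smooth locus of the invariant cubic, and the closed orbit $Z$. The dual variety of the cubic is the closed orbit in $\bbP(V^*)$. So one of $s$, $t$ spans a line subbundle lying in a closed orbit, of degree $\geqslant 1-g$. We apply Lemma~\ref{lem.lines} with $(n, c) = (16, 12)$, allowing $g$ parameters for the line bundle. The resulting locus has dimension $\leqslant d - 4(g-1) < d$.

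\smallskip
{\bf Type $E_7$.} Here $V \simeq V^*$, and the non-zero orbits in $V$ have dimensions $28$, $45$, $55$ and $56$. The first is the cone over a closed orbit with $(n, c) = (27, 18)$. As for $E_6$, neither $s$ nor $t$ lies generically in it when the bundle is general. The closure of the third is the quartic hypersurface dual to the first. So both $s$ and $t$ lie generically in the orbit of dimension $45$.

For $v$ in this orbit, $\mu(v, v) \in \mathfrak g^* \simeq \mathfrak g$ is a non-zero highest root vector. The corresponding coroot gives a grading $V = V_1 \oplus V_0 \oplus V_{-1}$, with $v \in V_1$ and $\mathfrak g \cdot v \supset V_1 \oplus V_0$. Hence a conormal vector $v'$ lies in $V_1$, and $\mu(v', v')$ is proportional to $\mu(v, v)$.

Thus $\mu(s, s)$ and $\mu(t, t)$ generically span the same line subbundle $M \subset \ad E$. It lies in the closed orbit of $\bbP(\mathfrak g)$, for which $(n, c) = (33, 17)$. Set $e := \deg(M) + 2(g-1) \geqslant 0$. Then $M^2 \otimes K^2$ is effective of degree $2e$, so $M$ depends on at most $2e$ parameters. By Lemma~\ref{lem.lines}, the locus of such bundles has dimension at most
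\[ d - 17\bigl(e - 2(g-1)\bigr) - 33(g-1) - g + 2e = d - 1 - 15 e < d . \qedhere \]
\end{proof}

\end{document}
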